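# The Besov functional calculus for three commuting contractions is optimal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hartz proved that three commuting contractions on a Hilbert space admit a bounded functional calculus for the analytic Besov space $B^0_{\infty,1}$ of the tridisc. We show that this is best possible, even for functions already known to be bounded. In particular, the tridisc algebra contains a function which lies in $B^0_{\infty,q}$ for every $q>1$ but not in the Schur–Agler algebra. For polynomials of degree $n$ and $1\le q\le2$, the best constant in the calculus for $H^\infty\cap B^0_{\infty,q}$ is $(\log n)^{1-1/q-o(1)}$, and with matrix coefficients its exact order is $(\log n)^{1-1/q}$. Consequently von Neumann's inequality in three variables fails by a factor of at least $(\log n)^{1/2-o(1)}$. The proofs use weighted shifts, the Rudin–Shapiro polynomials and outer functions.

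## Introduction.

Let $f=\sum_{k\in\mathbf N^3}\hat f(k)z^k$ be a polynomial in three variables, with scalar or matrix coefficients, and let $\|f\|_\infty$ be its supremum norm on the tridisc. Its Schur–Agler norm is
$$\|f\|_{SA}=\sup\Big\|\sum_k\hat f(k)\otimes T_1^{k_1}T_2^{k_2}T_3^{k_3}\Big\|,$$
where the supremum runs over all triples of commuting Hilbert space contractions. For an analytic function on the tridisc we put $\|f\|_{SA}=\sup_{r<1}\|f(r\,\cdot)\|_{SA}$. The functions for which this is finite form the Schur–Agler algebra.

In one and two variables the analogous norm equals $\|f\|_\infty$, by the theorems of von Neumann [vN] and Andô [A]. In three variables it does not ([V], [CD]). Whether the two norms are at least equivalent was asked in the seventies (see [D], [P2]). A negative answer has just appeared in the preprint [X], which we do not use. It remains to find out what can replace the supremum norm.

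The known replacement is a Besov norm. For $s\ge1$, let $W_s$ equal $1$ at $2^s$, vanish outside $(2^{s-1},2^{s+1})$ and be affine on $[2^{s-1},2^s]$ and on $[2^s,2^{s+1}]$. Let $W_0$ be the indicator of $\{0,1\}$. We set
$$\Delta_sf=\sum_kW_s(k_1+k_2+k_3)\hat f(k)z^k,\qquad \|f\|_{B_q}=\Big(\sum_{s\ge0}\|\Delta_sf\|_\infty^q\Big)^{1/q}.$$
Thus $B_q$ is the analytic Besov space $B^0_{\infty,q}$. Recall that $\|\Delta_sf\|_\infty\le2\|f\|_\infty$. Throughout, $c$ and $C$ denote positive absolute constants. Hartz [H, Theorem 1.2] proved that
$$\|f\|_{SA}\le C\|f\|_{B_1},\tag{0.1}$$
and his proof also applies to matrix coefficients.

The argument in [H] applies Andô's theorem to two of the operators and uses only that the third is power bounded, as in Peller's calculus [Pe]. One might therefore expect an improvement for contractions. The one variable inequality behind (0.1) is shown in [H] to be sharp. However, it is also shown there that the extremal operators satisfy von Neumann's inequality up to a constant, so they do not decide whether (0.1) can be improved for bounded functions. Our main result is that it cannot.

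**Theorem 0.1.** *For every $t\ge2$ there is a scalar polynomial $f$ such that*
$$\|f\|_\infty\le1,\qquad\|f\|_{B_1}\le t,\qquad\|f\|_{SA}\ge t\,e^{-C\sqrt{\log t}}.$$
*With matrix coefficients, the last inequality can be replaced by $\|f\|_{SA}\ge ct$.*

Let $K(n)$ and $K_q(n)$ be the best constants in the inequalities
$$\|f\|_{SA}\le K(n)\|f\|_\infty,\qquad \|f\|_{SA}\le K_q(n)\max(\|f\|_\infty,\|f\|_{B_q}),$$
for scalar polynomials of degree at most $n$.

**Theorem 0.2.** *For $n\ge16$ and $1\le q\le2$ we have*
$$(\log n)^{1-1/q}e^{-C\sqrt{\log\log n}}\le K_q(n)\le C(\log n)^{1-1/q}.$$
*In particular $K(n)\ge K_2(n)\ge(\log n)^{1/2-o(1)}$. With matrix coefficients, the exponential factor can be replaced by $c$.*

**Corollary 0.3.** *There is a function $f$ in the tridisc algebra such that $\|\Delta_sf\|_\infty=O(s^{-\alpha})$ for every $\alpha<1$, while $\|f\|_{SA}=\infty$. Hence, for $q\ge1$, the Schur–Agler algebra contains $H^\infty\cap B_q$ iff $q=1$.*

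We do not determine the order of $K(n)$ itself, for which (0.1) gives the upper bound $C\log n$.

In section 1 we construct the operators. They are triangular $2\times2$ matrices with a forward and a backward shift on the diagonal, a form which goes back to Foguel [F] and Peller [Pe]. They are indexed by a Latin square, which recalls the triple systems used by Dixon [D]. The main point is to put a Rudin–Shapiro polynomial, rather than a monomial, in each cell of the square.

In section 2 we treat matrix coefficients. There a bounded test polynomial is provided at once by anticommuting matrices, as in [P1].

In section 3 we replace these matrices by random signs and truncate the resulting polynomial without destroying analyticity. Truncation by outer functions is classical; see Kislyakov [K] and Bourgain [B]. An outer function is analytic in only one variable, so we let each block of the square be truncated by the blocks which are incomparable with it.

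In section 4 we deduce the three statements above.

## 1. The three contractions.

Let $L$ be a power of $2$ and let $A\ge2$ be an integer. Put
$$E=\{p\in\mathbf Z^3\ |\ 1\le p_1,p_2\le L,\ \ p_1+p_2+p_3=4L\}.$$
This set has $L^2$ elements, and $2L\le p_3<4L$ on it. For $p\in E$ we write
$$d=d(p)=(A^{p_1},A^{p_2},A^{p_3}),\qquad N_j=N_j(p)=LA^{p_j}.$$
In this section we use only the following facts, which are symmetric in the three coordinates. All the $p_j$ lie in $[1,4L]$, any two of them determine $p$, and $N_1N_2N_3=L^3A^{4L}$.

Let $\rho(w)=L^{-1/2}\sum_{r=4L}^{5L-1}\pm w^r$, where the signs are the first $L$ terms of the Rudin–Shapiro sequence [R]. Over a dyadic interval of length $2^j$, the Rudin–Shapiro sum is bounded on the circle by $2^{(j+1)/2}$. Every interval is a disjoint union of dyadic ones, with at most two of each length. Hence, for every interval of integers $I$,
$$\|\rho\|_2=1,\qquad\|\rho\|_\infty\le\sqrt2,\qquad\Big\|\sum_{r\in I}\hat\rho(r)w^r\Big\|_\infty\le10\,(|I|/L)^{1/2}.\tag{1.1}$$
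We set $\rho_p(z)=\rho(z^{d(p)})$. These polynomials have disjoint spectra: if $rd(p)=r'd(p')$, multiplying the three coordinates gives $r=r'$, and then $p=p'$.

**Proposition 1.1.** *Let $(U_p)_{p\in E}$ be contractions on a finite dimensional Hilbert space $K$. There are commuting contractions $T_1,T_2,T_3$ on a finite dimensional Hilbert space $H$, and contractions $X:K\to H$ and $Y:H\to K$, such that*
$$YT^kX=c_0L^{-1/2}\sum_{p\in E}\hat\rho_p(k)U_p\qquad\forall k\in\mathbf N^3,$$
*where $c_0>0$ is an absolute constant.*

We denote by $e_1,e_2,e_3$ the canonical basis of $\mathbf Z^3$. The estimate (1.1) enters through the next lemma.

**Lemma 1.2.** *Let $p\in E$ and $\theta\ge1/L$. The matrix $\big(\hat\rho_p(k+h+e_3)\big)$, indexed by the $k,h\in\mathbf N^3$ with $k_2\le\theta N_2$ and $h_1\le\theta N_1$, has norm at most $18\,\theta^{1/2}$ on $\ell_2$.*

**Proof:** An entry vanishes unless $k+h+e_3\in\mathbf Zd$. So the matrix is a direct sum of blocks, one for each coset $k^0+\mathbf Zd$. In such a block write $k=k^0+\alpha d$ and $h=-k^0-e_3+\beta d$. The entry is then $\hat\rho(\alpha+\beta)$.

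The condition $0\le k_2\le\theta Ld_2$ confines $\alpha$ to an interval of length $\theta L$. The condition on $h_1$ does the same for $\beta$. Thus $\alpha+\beta$ stays in an interval $I$ with $|I|\le2\theta L+1\le3\theta L$. The block is a submatrix of the Hankel matrix with symbol $\sum_{r\in I}\hat\rho(r)w^r$, so (1.1) gives the result. q.e.d.

**Proof of Proposition 1.1:** Put $V=125L^3A^{4L}$ and, for $k\in\mathbf N^3$,
$$\omega(k)=14-\frac1L\sum_{j=1}^3\sum_{l=1}^{4L}\min\Big(1,\frac{k_j}{5LA^l}\Big)-\min\Big(1,\Big(\frac{k_1k_2k_3}V\Big)^{1/2}\Big).$$
Then $1\le\omega\le14$, and $\omega$ is non-increasing in each coordinate.

The cube $\Omega=\{0,\dots,5LA^{4L}\}^3$ contains the spectra of all the $\rho_p$. Let $H$ be the space of pairs $(u,v)$ of functions $\Omega\to K$, extended by $0$ outside $\Omega$, with
$$\|(u,v)\|^2=\sum_k\omega(k)|u(k)|^2+\sum_h\omega(h)^{-1}|v(h)|^2.$$
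For $k,h\in\Omega$ we set $(S_ju)(k)=u(k-e_j)$ and $(B_jv)(h)=v(h+e_j)$.

For $p\in E$, let $\tau_j=\min(1,\max(0,k_j/N_j-1))$ and
$$\phi_p(k)=\tau_1\tau_2+\tau_1\tau_3+\tau_2\tau_3-2\tau_1\tau_2\tau_3.$$
Note that $\phi_p(0)=0$, and that $\phi_p=1$ on the spectrum of $\rho_p$. With $\gamma>0$ to be chosen below, define
$$(\Gamma u)(h)=\gamma\sum_p\sum_k\phi_p(k)\hat\rho_p(k+h)U_pu(k),$$
$$T_j=\begin{pmatrix}I&0\\ \Gamma&I\end{pmatrix}\begin{pmatrix}S_j&0\\0&B_j\end{pmatrix}\begin{pmatrix}I&0\\-\Gamma&I\end{pmatrix}=\begin{pmatrix}S_j&0\\C_j&B_j\end{pmatrix},\qquad C_j=\Gamma S_j-B_j\Gamma.$$
The $T_j$ commute, since they are jointly similar to commuting operators.

Put $Xx=14^{-1/2}(1_{\{0\}}x,0)$ and $Y(u,v)=14^{-1/2}v(0)$. These are contractions. Since $\Gamma(1_{\{0\}}x)=0$, we find
$$YT^kXx=\frac1{14}\big(\Gamma S^k(1_{\{0\}}x)\big)(0)=\frac\gamma{14}\sum_p\hat\rho_p(k)U_px.$$
It remains to show that the $T_j$ are contractions when $\gamma=cL^{-1/2}$. By symmetry it is enough to treat $j=3$.

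Let $\delta(k)=\omega(k)-\omega(k+e_3)\ge0$ and $\|u\|_\delta^2=\sum\delta(k)|u(k)|^2$. We claim that, for the unweighted scalar product,
$$|\langle C_3u,v'\rangle|\le C\gamma L^{1/2}\|u\|_\delta\|v'\|_\delta.\tag{1.2}$$
Assume this, and choose $\gamma$ so that $C\gamma L^{1/2}=1$. The unweighted pairing of $T_3(u,v)$ with $(u',v')$ is then at most, in modulus,
$$\sum_k|u(k)||u'(k+e_3)|+\sum_h|v(h+e_3)||v'(h)|+\|u\|_\delta\|v'\|_\delta.$$
Apply Cauchy–Schwarz, with the weight $\omega(\cdot+e_3)$ in the first two sums, and use $\omega(\cdot+e_3)+\delta=\omega$. This gives the bound
$$\|(u,v)\|\Big(\sum\omega^{-1}|u'|^2+\sum\omega|v'|^2\Big)^{1/2}.$$
The last factor is the dual norm of $(u',v')$. Hence $\|T_3\|\le1$.

We now prove (1.2). The operator $C_3$ has kernel
$$\gamma\sum_p\big(\phi_p(k+e_3)-\phi_p(k)\big)\hat\rho_p(k+h+e_3)U_p,$$
and
$$\phi_p(k+e_3)-\phi_p(k)=N_3^{-1}\,1_{\{N_3\le k_3<2N_3\}}\big(\tau_1(1-\tau_2)+\tau_2(1-\tau_1)\big).$$
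We estimate the contribution of $\tau_1(1-\tau_2)$. The other one is obtained by exchanging the indices $1$ and $2$.

Since $k+h+e_3=rd$ with $4L\le r<5L$, the term of index $p$ vanishes unless $k\in R_p$ and $h\in R'_p$, where
$$R_p=\{N_1\le k_1\le5N_1,\ \ k_2\le2N_2,\ \ N_3\le k_3<2N_3\},$$
$$R'_p=\{h_1\le4N_1,\ \ 2N_2\le h_2\le5N_2,\ \ 2N_3\le h_3<4N_3\}.$$
Two coordinates determine $p$, so a point lies in at most three of the $R_p$, and in at most three of the $R'_p$. By Cauchy–Schwarz, it suffices to prove (1.2) for a single term, with $u$ supported in $R_p$ and $v'$ in $R'_p$. The contraction $U_p$ and the factor $\tau_1(1-\tau_2)\in[0,1]$ can be absorbed in $u$. We are left with the kernel $\gamma N_3^{-1}\hat\rho_p(k+h+e_3)$.

Write $x=k_2/N_2$ and $y=h_1/N_1$, so that $0\le x,y\le4$. On $R_p$, on $R'_p$ and on their translates by $e_3$, the product of the three coordinates is at most $V$. In the definition of $\omega$, keep only the last term and the term with $j=3$, $l=p_3$. We obtain
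$$\delta(k)\ge\frac c{N_3}\Big(\frac1L+x^{1/2}\Big)\ \text{ on }R_p,\qquad\delta(h)\ge\frac c{N_3}\Big(\frac1L+y^{1/2}\Big)\ \text{ on }R'_p.\tag{1.3}$$

We split $R_p\times R'_p$ into the product set $\{x\le4/L,\ y\le4/L\}$ and the product sets
$$\{\theta/2<x\le\theta,\ y\le\theta\},\qquad\{x\le\theta/2,\ \theta/2<y\le\theta\},\qquad\theta=4,2,1,\dots,8/L.$$
By Lemma 1.2 and (1.3), the first set contributes to the constant in (1.2) at most
$$C\gamma N_3^{-1}L^{-1/2}\cdot N_3L=C\gamma L^{1/2}.$$
Each of the others contributes at most
$$C\gamma N_3^{-1}\theta^{1/2}\cdot N_3\theta^{-1/4}L^{1/2}=C\gamma L^{1/2}\theta^{1/4}.$$
Summing over $\theta$ gives (1.2). q.e.d.

## 2. The case of matrix coefficients.

We will say that a polynomial $f$ is *$L$-flat* if the following conditions hold:

- $\|f\|_\infty\le1$;
- $\|\Delta_sf\|_\infty\le8L^{-1/2}$ for all $s$;
- $\Delta_sf\ne0$ for at most $8L$ values of $s$.

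Such a polynomial satisfies
$$\|f\|_{B_q}\le64L^{1/q-1/2}\qquad(q\ge1).\tag{2.1}$$

**Proposition 2.1.** *For every power of two $L$, there is an $L$-flat polynomial $f$ with matrix coefficients, of degree at most $15L2^{4L}$, such that $\|f\|_{SA}\ge cL^{1/2}$.*

**Proof:** Take $A=2$. Let $(\sigma_p)_{p\in E}$ be anticommuting self-adjoint unitary matrices. Then $\|\sum\alpha_p\sigma_p\|\le\sqrt2\,(\sum|\alpha_p|^2)^{1/2}$ for all complex $\alpha_p$. Put
$$f=\sum_lf_l,\qquad f_l=\frac1{2L}\sum_{p\in E,\ p_3=l}\sigma_p\rho_p.$$
By (1.1), $\|f\|_\infty\le1$ and $\|f_l\|_\infty\le L^{-1/2}$. The monomials of $f_l$ have degrees in $[4L2^l,15L2^l]$. So $\Delta_sf_l\neq0$ for at most four values of $s$ when $l$ is fixed, and for at most four values of $l$ when $s$ is fixed. Since $l$ takes fewer than $2L$ values, $f$ is $L$-flat.

Apply Proposition 1.1 with $U_p=\overline{\sigma_p}$. The $\rho_p$ are orthonormal with real coefficients, so
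$$(I\otimes Y)f(T)(I\otimes X)=\frac{c_0}{2L^{3/2}}\sum_p\sigma_p\otimes\overline{\sigma_p}.$$
All the unitaries $\sigma_p\otimes\overline{\sigma_p}$ fix the tensor which corresponds to the identity matrix. Hence their sum has norm $L^2$. q.e.d.

## 3. The scalar case.

In this section $\kappa$ is a sufficiently large integer, and
$$m=2^\kappa,\qquad L=m^\kappa=2^{\kappa^2},\qquad\lambda=4^\kappa,\qquad A=32L.$$

**Proposition 3.1.** *There is an $L$-flat scalar polynomial $f$, whose monomials have degrees in $[A^{2L},A^{4L+1}]$, such that $\|f\|_{SA}\ge c\,72^{-\kappa}L^{1/2}$.*

We first replace the functions $z_j^{A^l}$ by independent variables. Let $G=\mathbf T^L\times\mathbf T^L\times\mathbf T^{4L}$, with coordinates $(\xi_i),(\eta_j),(\zeta_l)$. We work on the probability space $G\times\{-1,1\}^E$, where the last factor carries independent uniform signs $\varepsilon_p$. Spectra are always taken on $G$, for fixed signs. Put
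$$F_p=\varepsilon_p\,\rho(\xi_{p_1}\eta_{p_2}\zeta_{p_3}).$$
At each point of $G$, Hoeffding's inequality for the signs gives
$$\mathbf P\Big(\Big|\sum_{p\in S}F_p\Big|>u|S|^{1/2}\Big)\le4e^{-u^2/8}\qquad(S\subset E,\ u>0).\tag{3.1}$$

A character of $G$ is called *$\xi$-positive* if it involves some $\xi_i$ and the $\xi_i$ of largest index has a positive exponent. It is *$\xi$-nonnegative* if it is $\xi$-positive or involves no $\xi_i$. Both classes are closed under products. We use the same words for $\eta$.

**Lemma 3.2.** *For every event $D$ there is a function $U$, depending only on the variables on which $D$ depends, such that*
$$|\mathrm{Im}\,U|\le\mathrm{Re}\,U,\qquad\mathrm{Re}\,U\ge1\ \text{ on }D,\qquad\|U\|_2\le(2\mathbf P(D))^{1/4},$$
*and such that, for every $t>0$, the spectrum of $e^{-tU}$ consists of $\xi$-nonnegative characters. The same holds with $\eta$ in place of $\xi$.*

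**Proof:** In the Fourier series of $1_D$, keep the terms which involve no $\xi_i$, double the $\xi$-positive terms and delete the others. The resulting function $h$ satisfies $\mathrm{Re}\,h=1_D$ and $\|h\|_2^2\le2\mathbf P(D)$. Then $U=h^{1/2}$ has the three displayed properties.

The Fejér means $h_\nu$ of $h$ are trigonometric polynomials with $\xi$-nonnegative spectrum and nonnegative real part. On any compact half disc in the closed right half plane, $w\mapsto e^{-t\sqrt w}$ is a uniform limit of polynomials. So $e^{-t\sqrt{h_\nu}}$ has $\xi$-nonnegative spectrum. These functions converge to $e^{-tU}$ boundedly and in measure. q.e.d.

We write $U^\xi(D)$ and $U^\eta(D)$ for these two functions.

**Lemma 3.3.** *Let $\chi_l=\exp(-\sum_{l'\le l}V_{l'})$, where the $V_l$ are complex numbers with $|\mathrm{Im}\,V_l|\le\mathrm{Re}\,V_l$. Then, for all scalars $u_l$ and all $a\le b$,*
$$\Big|\sum_{l=a}^b\chi_lu_l\Big|\le\sqrt2\,|\chi_a|\max_{a\le l\le b}|u_a+\dots+u_l|.$$

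**Proof:** We have
$$|\chi_{l-1}-\chi_l|\le|\chi_{l-1}|\int_0^1|V_l|e^{-t\,\mathrm{Re}V_l}\,dt\le\sqrt2\,(|\chi_{l-1}|-|\chi_l|).$$
Now sum by parts. q.e.d.

We identify $E$ with $\{1,\dots,L\}^2$ through $(p_1,p_2)$. For $0\le s\le\kappa$, we partition it into the $m$-adic squares $B=I\times J$ of side $m^s$. For $1\le l\le4L$, let $F_{B,l}$ be the sum of the $F_p$ with $p\in B$ and $p_3=l$. Put $\Lambda_s=9^sm\lambda$, so that $\Lambda_\kappa=72^\kappa$.

**Lemma 3.4.** *For every square $B=I\times J$ of side $b=m^s$ there are functions $g_{B,l}$, $1\le l\le4L$, with the following properties.*

*(i) $g_{B,l}$ depends only on the signs, on the $\xi_i$ with $i\in I$, on the $\eta_j$ with $j\in J$, and on the $\zeta_{l'}$ with $l'\le l$. Every character in its spectrum is $\xi$-positive and $\eta$-positive, and contains $\zeta_l$ with an exponent in $[4L,5L)$. If $B$ has no point with $p_3=l$, then $g_{B,l}=0$.*

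*(ii) For all $l$, $\ |g_{B,l}|\le\Lambda_sb^{1/2}$ and $|\sum_{l'\le l}g_{B,l'}|\le\Lambda_sb$.*

*(iii) $\sum_l\|g_{B,l}-F_{B,l}\|_2\le\epsilon_s$, where $\epsilon_s=\exp(-4^{2\kappa-s}/256)$.*

**Proof:** For $s=0$ take $g_{B,l}=F_{B,l}$. Assume the lemma for some $s<\kappa$. Let $\tilde B$ be a square of side $mb$, and let $B,B'$ range over its $m^2$ subsquares of side $b$.

We call $B=I\times J$ and $B'=I'\times J'$ *incomparable* if either $I'>I$ and $J'<J$, or $I'<I$ and $J'>J$. Here $I'>I$ means that $I'$ lies entirely to the right of $I$.

Let $g^*_{B,l}$ be the supremum of $|g_{B,l}|$ over $\zeta_l$, and put
$$D_{B,l}=\{g^*_{B,l}>\lambda b^{1/2}\}\cup\Big\{\Big|\sum_{l'<l}g_{B,l'}\Big|>\lambda b\Big\}.$$
This event does not depend on the $\zeta_{l'}$ with $l'\ge l$. Define
$$V_{B,l}=\log m\,\Big(\sum_{I'>I,\ J'<J}U^\xi(D_{B',l})+\sum_{I'<I,\ J'>J}U^\eta(D_{B',l})\Big),$$
$$\chi_{B,l}=\exp\Big(-\sum_{l'\le l}V_{B,l'}\Big),\qquad g_{\tilde B,l}=\sum_B\chi_{B,l}\,g_{B,l}.$$

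*Property (i).* The function $\chi_{B,l}$ is a product of factors $m^{-U}$. Those which come from squares with $I'>I$ have $\xi$-nonnegative spectrum. The others involve only variables $\xi_i$ with $i$ to the left of $I$, so they cannot affect the $\xi$-positivity of a character of $g_{B,l}$. Hence $\chi_{B,l}g_{B,l}$ has $\xi$-positive spectrum. The same argument applies to $\eta$. The other assertions follow because $\chi_{B,l}$ does not depend on the $\zeta_{l'}$ with $l'\ge l$.

*Property (ii).* Fix a point of the probability space. Let $\nu_B$ be the first $l$ for which $D_{B,l}$ occurs, with $\nu_B=\infty$ if there is none. For $l<\nu_B$ we have
$$|g_{B,l}|\le\lambda b^{1/2},\qquad\Big|\sum_{l'\le l}g_{B,l'}\Big|\le2\lambda b.\tag{3.2}$$
Call $B$ a *leader* if $\nu_B<\nu_{B'}$ for every $B'$ incomparable with $B$. Two incomparable squares cannot both be leaders. So each of the $2m-1$ antidiagonals of the $m\times m$ array of subsquares contains at most one leader. If $B$ is not a leader, then $\nu_{B'}\le\nu_B$ for some incomparable $B'$, and therefore
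$$|\chi_{B,l}|\le1/m\qquad\text{for }l\ge\nu_B.\tag{3.3}$$

By Lemma 3.3, a leader contributes at most $\sqrt2\,\Lambda_sb$ to a partial sum $\sum_{l'\le l}g_{\tilde B,l'}$. For any other $B$ we split the sum at $\nu_B$ and use (3.2), (3.3) and Lemma 3.3. Its contribution is at most $3\lambda b+3\Lambda_sb/m$. Altogether,
$$\Big|\sum_{l'\le l}g_{\tilde B,l'}\Big|\le3m\Lambda_sb+m^2(3\lambda b+3\Lambda_sb/m)=(6\Lambda_s+3m\lambda)\,mb\le\Lambda_{s+1}\,mb.$$

For a fixed $l$, the subsquares which meet the line $p_1+p_2=4L-l$ lie on at most two antidiagonals. So there are at most $2m$ of them, and at most two are leaders. Thus
$$|g_{\tilde B,l}|\le2\Lambda_sb^{1/2}+2m(\lambda+\Lambda_s/m)b^{1/2}\le\Lambda_{s+1}(mb)^{1/2}.$$

*Property (iii).* As a function of $\zeta_l$, $F_{B,l}$ is a polynomial of degree less than $5L$. By Bernstein's inequality, its supremum is at most twice its maximum over the roots of unity of order $32L$. Also, $g_{B,l}-F_{B,l}$ has at most $L$ frequencies in $\zeta_l$, so its supremum over $\zeta_l$ has $L_2$-norm at most $L^{1/2}\epsilon_s$.

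In the definition of $D_{B,l}$, write $g=F+(g-F)$. Apply (3.1) to the first part and Chebyshev's inequality to the second. This gives
$$\mathbf P(D_{B,l})\le128Le^{-\lambda^2/128}+4e^{-\lambda^2/32}+(L+1)\epsilon_s^2\le134L\,\epsilon_s^2,$$
since $e^{-\lambda^2/128}=\epsilon_0^2\le\epsilon_s^2$. We have $|1-e^{-w}|\le|w|$ for $\mathrm{Re}\,w\ge0$, so Lemma 3.2 yields
$$\|1-\chi_{B,l}\|_2\le4Lm^2(\log m)(268L)^{1/4}\epsilon_s^{1/2}.$$
Now use $|\chi g-F|\le|g-F|+|1-\chi||F|$ and $|F_{B,l}|\le2L$, and sum over $B$ and $l$. For large $\kappa$ we obtain
$$\sum_l\|g_{\tilde B,l}-F_{\tilde B,l}\|_2\le L^{10}\epsilon_s^{1/2}=L^{10}\epsilon_{s+1}^2\le\epsilon_{s+1}.$$
The last step holds because $L^{10}\epsilon_{s+1}\le2^{10\kappa^2}\exp(-4^\kappa/256)\le1$. q.e.d.

**Proof of Proposition 3.1:** Apply Lemma 3.4 to $B=E$. Write $g_l=g_{E,l}$, $g=\sum_lg_l$ and $F=\sum_pF_p$. By (iii) we can fix the signs so that $\|g-F\|_{L_2(G)}\le1$.

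Let $\Phi$ denote convolution on $G$ with the product of the Fejér kernels which have coefficients $(1-|r|/10L)_+$. This operator is a contraction on $L_2$ and on $L_\infty$. It multiplies each Fourier coefficient of $F$ by a number at least $1/8$. Since $\|F\|_2=L$,
$$\mathrm{Re}\,\langle\Phi g,F\rangle\ge L^2/8-L\ge L^2/16.\tag{3.4}$$

We now substitute
$$\xi_i=z_1^{A^i},\qquad\eta_j=z_2^{A^j},\qquad\zeta_l=z_3^{A^l}.$$
All exponents occurring in $\Phi g_l$ and in $F$ have modulus less than $10L$, and $A=32L$. So distinct characters become distinct monomials, and scalar products are preserved. Moreover $10L\sum_{i<l}A^i<A^l/3$. Hence the sign of each new exponent is that of the old non-zero exponent of largest index.

By (i), the function $(72^\kappa L)^{-1}\Phi g_l$ therefore becomes an analytic polynomial $f_l$, which is zero unless $2L\le l<4L$. The exponent of $z_3$ in $f_l$ lies in $[3LA^l,6LA^l]$, and those of $z_1$ and $z_2$ are at most $A^{L+1}\le A^l$. So its monomials have degrees in $[3LA^l,8LA^l]$.

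Put $f=\sum_lf_l$. By (ii), $\|f\|_\infty\le1$ and $\|f_l\|_\infty\le L^{-1/2}$. As in section 2, it follows that $f$ is $L$-flat.

The function $F$ becomes $\sum\varepsilon_p\rho_p$. Apply Proposition 1.1 with $K=\mathbf C$ and $U_p=\varepsilon_p$. By (3.4),
$$\|f(T)\|\ge c_0L^{-1/2}\Big|\Big\langle f,\sum_p\varepsilon_p\rho_p\Big\rangle\Big|\ge\frac{c_0}{16}\,72^{-\kappa}L^{1/2}.$$
q.e.d.

## 4. Proofs of the main results.

By adjusting the constants and testing on $f=1$, we may assume that $t$ and $n$ are large. Note that consecutive numbers of the form $L=2^{\kappa^2}$ have ratio $2^{2\kappa+1}$.

**Proof of Theorem 0.1:** Let $L=2^{\kappa^2}$ be the largest such number with $64L^{1/2}\le t$. Then $\kappa\le C\sqrt{\log t}$ and $L^{1/2}\ge te^{-C\kappa}$. We conclude by Proposition 3.1 and (2.1). For matrix coefficients, take the largest power of two with $64L^{1/2}\le t$ and use Proposition 2.1. q.e.d.

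**Proof of Theorem 0.2:** A polynomial of degree at most $n$ has at most $C\log n$ non-zero blocks $\Delta_sf$. The upper bound therefore follows from (0.1) and Hölder's inequality.

For the lower bound, let $L=2^{\kappa^2}$ be largest with $(32L)^{4L+1}\le n$. Then $\kappa\le C\sqrt{\log\log n}$ and $L\ge e^{-C\kappa}\log n$. Since $q\le2$, the polynomial of Proposition 3.1 satisfies $\max(\|f\|_\infty,\|f\|_{B_q})\le64L^{1/q-1/2}$. Hence $K_q(n)\ge c\,72^{-\kappa}L^{1-1/q}$. For matrix coefficients, use Proposition 2.1 with $L\ge c\log n$. q.e.d.

**Proof of Corollary 0.3:** Let $f^{(\kappa)}$ be the polynomial of Proposition 3.1, and put
$$f=\sum_{\kappa\ge\kappa_0}c_\kappa f^{(\kappa)},\qquad c_\kappa=100^\kappa2^{-\kappa^2/2}.$$
The series converges uniformly on the closed tridisc.

The ranges of degrees $[A^{2L},A^{4L+1}]$ of consecutive terms are separated by ratios larger than $4$. So each $\Delta_sf$ comes from at most one $\kappa$, and for that $\kappa$ we have $s\le CL\log L$. Therefore
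$$\|\Delta_sf\|_\infty\le8\cdot100^\kappa/L=L^{-1+o(1)}\le s^{-1+o(1)}.$$
In particular $f\in B_q$ for all $q>1$.

By the same separation, $c_\kappa f^{(\kappa)}$ is obtained by integrating $f(e^{i\theta}z)$ against the difference of two de la Vallée Poussin kernels. This difference has $L_1$-norm at most $6$, and the Schur–Agler norm is invariant under rotations. Thus
$$6\|f\|_{SA}\ge c_\kappa\|f^{(\kappa)}\|_{SA}\ge c\,(100/72)^\kappa$$
for every $\kappa\ge\kappa_0$, so $\|f\|_{SA}=\infty$. The positive statement for $q=1$ is (0.1). q.e.d.

**Remark 4.1:** For homogeneous polynomials in three variables, von Neumann's inequality holds up to an absolute constant [H, Theorem 1.1]. For homogeneous polynomials of degree $n$ in four variables, the best constant is at least $(\log n)^{1/2-o(1)}$. Indeed, it suffices to consider $z_4^nf(z_1/z_4,z_2/z_4,z_3/z_4)$ with $T_4=I$.

**Remark 4.2:** In the scalar case, the space $H$ has dimension $2(5LA^{4L}+1)^3$. So for commuting triples of contractive $N\times N$ matrices, the best constant in von Neumann's inequality is at least $(\log N)^{1/2-o(1)}$. An upper bound of order $(\log N)^3$ is due to Daher; see [P2, Corollary 4.21].
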